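# Exact resolution limits for non-adaptive twenty questions with query-dependent noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, to within a constant factor, the best resolution attainable with $n$ non-adaptive noisy queries when the noise depends on the size of the query. The dispersion is the conditional information variance. This corrects the main theorem of Zhou and Hero, whose second-order term is wrong for each of their three examples. Under a nondegeneracy condition, the third-order term is $\kappa\log n+O(1)$ with $\kappa\in\{0,\frac14,\frac12\}$. We give an explicit criterion for $\kappa$ and show that all three values occur. For randomized queries or a uniformly distributed target, the strong converse can fail. There we find the $\varepsilon$-dependent rate and an expansion accurate to $O(\log n)$.

## 1. Model and previous results

Fix $d\ge1$ and $\varepsilon\in(0,1)$, and put $z=\Phi^{-1}(\varepsilon)$, where $\Phi$ is the standard normal distribution function. Logarithms are natural and $h$ is the binary entropy.

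For $q\in[0,1]$, let $W_q$ be a channel from $\{0,1\}$ to a finite set $\mathcal Y$. A procedure consists of measurable queries $A_1,\dots,A_n\subseteq[0,1]^d$, of volumes $q_i=|A_i|$, and a decoder $g:\mathcal Y^n\to[0,1]^d$. For a target $s$ and a resolution $\delta$, put

$$x_i(s)=1\{s\in A_i\},\qquad P_s=\prod_iW_{q_i}(\cdot\,|\,x_i(s)),$$

$$\mathcal D_s=\{y:\|g(y)-s\|_\infty\le\delta\},\qquad e(s)=1-P_s(\mathcal D_s).$$

Zhou and Hero [1, Definition 4] require error probability at most $\varepsilon$ under every target density. Equivalently, $e(s)\le\varepsilon$ almost everywhere. Let $\delta^*$ be the infimum of the attainable resolutions, and put $L_n=-d\log\delta^*$.

We assume throughout the local form of their continuity condition.

**(H)** For each $q\in(0,1)$ there is $c_q$ such that $e^{-c_q|q'-q|}W_q\le W_{q'}\le e^{c_q|q'-q|}W_q$ entrywise for all $q'$ near $q$.

The zero pattern of $W_q$ is then the same for all $q\in(0,1)$. Let $\mathcal Y_c$ be the set of outputs possible under both inputs.

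For $X\sim\mathrm{Bern}(p)$ sent through $W_q$, let $Q_{p,q}$ be the output law, and define

$$\imath_{p,q}(x;y)=\log\frac{W_q(y|x)}{Q_{p,q}(y)},\qquad I(p,q)=E\,\imath_{p,q},\qquad V(p,q)=E\operatorname{Var}(\imath_{p,q}\mid X).$$

When $p=q$ we write $\imath_q$, $C(q)$ and $V(q)$. Put

$$D_q(x)=E[\imath_q\mid X=x],\qquad \lambda(q)=D_q(1)-D_q(0)=\partial_pI(p,q)\big|_{p=q}.$$

The unconditional variance of $\imath_q$ is

$$U(q)=V(q)+q(1-q)\lambda(q)^2 .$$

Let $C=\max_qC(q)$. We exclude the trivial cases $C=0$ and $\mathcal Y_c=\emptyset$ (no noise). Since $C(q)\le h(q)$, the set $\mathcal P$ of maximizers is a compact subset of $(0,1)$. Let $V_\varepsilon$ be the minimum of $V$ on $\mathcal P$ if $\varepsilon<\frac12$, and the maximum otherwise. Define $U_\varepsilon$ likewise.

**Previous results.** Kaspi, Shayevitz and Javidi [2] found the rate $C$ for binary symmetric noise and vanishing error. The sharpest statement we know is [1, Theorem 3]:

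$$L_n=nC+z\sqrt{nU_\varepsilon}+R_n,\qquad -\tfrac12\log n+O(1)\le R_n\le\log n+O(1).\tag{1}$$

The extension to several targets [3] uses the same unconditional variance. See [4] for a survey.

For a fixed channel, conditional variances and the third-order terms $0$ and $\frac12\log n$ are familiar from ordinary coding [5–7], cost-constrained coding [8, 9] and constant-composition coding [10, 11]. For the Gaussian channel with power averaged over the codebook, the strong converse fails [12] and the second term has order $\sqrt{n\log n}$ [13]. These results do not cover the present problem. Here the codebook itself selects the channel, possibly a different one in each coordinate, and individual answer strings are unconstrained.

## 2. Results

Let $\mathcal P_\varepsilon$ be the set of $q\in\mathcal P$ that maximize $z\sqrt{V(q)}$. Call a set $\mathcal R\subseteq\mathcal P$ **rigid** if there is a single real number $\theta$ such that

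$$\ell_q(y):=\log\frac{W_q(y|1)}{W_q(y|0)}=\theta\,\lambda(q)\qquad\text{for all }q\in\mathcal R,\ y\in\mathcal Y_c .$$

Our nondegeneracy condition is the following.

**(Q)** $\mathcal P$ is finite, and $C(q)\le C-c\operatorname{dist}(q,\mathcal P)^2$ on $[0,1]$ for some $c>0$.

**Theorem 1.** (a) $L_n=nC+z\sqrt{nV_\varepsilon}+o(\sqrt n)$.

(b) If (Q) holds, then

$$L_n=nC+z\sqrt{nV_\varepsilon}+\kappa\log n+O(1),\qquad
\kappa=\begin{cases}0&\text{if }\mathcal P\text{ is rigid},\\ \frac14&\text{if }\mathcal P_\varepsilon\text{ is rigid and }\mathcal P\text{ is not},\\ \frac12&\text{if }\mathcal P_\varepsilon\text{ is not rigid}.\end{cases}$$

Thus (1) is false whenever $U_\varepsilon\ne V_\varepsilon$ and $\varepsilon\neq\frac12$. Two steps in [1] account for this.

- The converse applies the Berry–Esseen theorem to $\sum_i\imath(X_i;Y_i)$ with $X_i=1\{S\in A_i\}$. These terms need not be independent.
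- The achievability proof averages over codebooks for each fixed prior. This does not produce one codebook that is good for all priors.

Allowing random queries repairs the second step but changes the first-order term. Let $L_n^{\rm av}$ denote either of two variants of $L_n$. In the first, the target is uniform. In the second, the density is arbitrary, but the procedure may use a random seed independent of the target.

For $\alpha\in[0,1)$ and $p,r\in[0,1]$, put

$$F(\alpha,p,r)=I\big(p,(1-\alpha)p+\alpha r\big),\qquad C_\alpha=\max_{p,r}F(\alpha,p,r).$$

The function $F$ is continuous, by (H) and $F\le h(p)$. Hence $C_\alpha$ is continuous. It is also nondecreasing, and $C_0=C$.

**Theorem 2.** (a) $L_n^{\rm av}/n\to C_\varepsilon$. If $\lambda(q)\ne0$ for some $q\in\mathcal P$, then $C_\varepsilon>C$.

(b) Suppose $F(\varepsilon,\cdot,\cdot)$ has a unique maximizer $(p_*,r_*)$, and put $q_*=(1-\varepsilon)p_*+\varepsilon r_*$. Suppose that $q\mapsto W_q$ is twice continuously differentiable near $q_*$, that $\partial_qI(p_*,q_*)\ne0$, and that $\partial_p^2F(\varepsilon,p_*,r_*)<0$. Then $r_*\in\{0,1\}$ and $a:=(r_*-q_*)\,\partial_qI(p_*,q_*)>0$. With $V_*=V(p_*,q_*)$ and $t_n=\sqrt{\log\frac{na^2}{2\pi V_*}}$,

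$$L_n^{\rm av}=nC_\varepsilon-t_n\sqrt{nV_*}-na\,\Phi(-t_n)+O(\log n).$$

In particular, $L_n^{\rm av}=nC_\varepsilon-\sqrt{V_*\,n\log n}+O(\sqrt{n/\log n})$.

**Corollary 3.** Consider the three families of [1]: the binary symmetric, erasure and Z channels with noise probability $\tau q$, where $0<\tau\le1$.

- In each family, (Q) holds and $V_\varepsilon<U_\varepsilon$.
- The symmetric channel has $\kappa=\frac12$. The erasure and Z channels have $\kappa=0$.
- For $\tau<1$, Theorem 2(b) applies, and $C_\varepsilon$ is the value of $C$ at parameter $(1-\varepsilon)\tau$.

For example, the erasure channel with $\tau=1$ has $V_\varepsilon\approx0.110$ and $U_\varepsilon\approx0.187$. Section 8 also gives a family with $\kappa=\frac14$.

## 3. Tools

The letters $c$ and $K$ denote positive constants that may change from line to line. They never depend on $n$, the procedure or the target. We take $n$ large.

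By (H), on compact subsets of $(0,1)^2$ the information density (on its support) and its conditional moments are bounded and continuous. They differ from their values at any fixed point $(p_0,q_0)$ by $O(|p-p_0|+|q-q_0|)$.

On $(0,1)^2$, $I>0$ implies $V>0$. Indeed, if $V=0$, then $\Pr(X=x\mid Y=y)$ is constant over the outputs $y$ possible under $x$. It is less than $1$ on $\mathcal Y_c\neq\emptyset$, so every possible output lies in $\mathcal Y_c$. The posterior is then constant, and $I=0$.

Let $\Sigma$ be a sum of at most $n$ independent, centered, uniformly bounded variables, with variance $v\ge cn$. The Berry–Esseen theorem gives, for all real $t$ and all $b\ge0$,

$$|\Pr(\Sigma\le t\sqrt v)-\Phi(t)|\le\frac K{\sqrt n},\qquad \Pr(t\le\Sigma\le t+b)\le\frac{K(1+b)}{\sqrt n}.\tag{2}$$

Cramér's theorem for bounded summands [14] gives

$$\Pr(\pm\Sigma>t\sqrt v)=\Phi(-t)\big(1+O((1+t^3)/\sqrt n)\big)\qquad(0\le t\le n^{1/6}).$$

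Since $-\frac{d}{dt}\log\Phi(-t)\ge c(1+t)$ for $t\ge0$, it follows that for $|t|=O(\sqrt{\log n})$,

$$\Pr(\Sigma\le t\sqrt v-K\log n)\le\Phi(t)\le\Pr(\Sigma\le t\sqrt v+K\log n).\tag{3}$$

## 4. Codes with prescribed query sizes

We refine the random-coding union method of [5, 10, 11]. The difficulty is that deleting bad codewords changes the query sizes, and hence the channel. We therefore delete whole blocks whose column sums are fixed.

Split the coordinates into segments in one of two ways: a single segment of length $n_0=n$, or three segments of lengths $n_0=n-2N$ and $n_1=n_2=N$, where $\lfloor\sqrt n\rfloor\le N\le n/3$. Segment $l$ has input parameter $p_l=k_l/n_l$, with $k_l$ an integer, and channel $W_{q_l}$. Assume that $(p_l,q_l)$ converges to a point of $(0,1)^2$ at which $I>0$.

Let $\Pi$ be the corresponding product input law. Let $\imath(x;y)$ be the sum of the information densities, with value $-\infty$ for impossible pairs. Then $\Pi(x)e^{\imath(x;y)}$ is the posterior probability $\Pi(x|y)$.

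Let $w=(w_l)$ be a random integer vector with the same law as $-w$, and with $|w_l|\le K\sqrt{n_l}$. Given $w$, let $X$ be uniform on the words with $k_l+w_l$ ones in segment $l$ for every $l$. By Stirling's formula,

$$\Pr(X=x\mid w)\le K\,\Pi(x)\prod_l\sqrt{n_l}.\tag{4}$$

Call a possible output word $y$ *typical* if every letter of $\mathcal Y_c$ occurs at least $cn_l$ times in each segment $l$. For small $c$, the output is typical with probability at least $1-Ke^{-c\sqrt n}$ under every input. Define

$$\beta=\max_{y\text{ typical}}\ \sup_{t\in\mathbb R}\ E\big[e^{\imath(X;y)}\,1\{t\le\imath(X;y)<t+1\}\big].$$

**Lemma 4.** Let $H=2\prod_ln_l$, let $M$ be a multiple of $H$, and let $\gamma\in\mathbb R$. There is a code of $M$ words from the support of $X$ such that:

1. in each coordinate of segment $l$, the fraction of ones is exactly $p_l$;
2. each word $x$ has error probability at most
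$$\Pr(\imath(x;Y)\le\gamma\mid x)+K\big(M\beta e^{-\gamma}n^{-1/2}+e^{-c\sqrt n}\big).$$

*Proof.* Draw $w$, and then draw independent words $X^+$ and $X^-$ with offsets $w$ and $-w$. Shift each segment of each word cyclically in all possible ways. Call the resulting list of $H$ words a *block*. Each entry has the law of $X$, and every block satisfies property 1.

Draw $2M/H$ independent blocks. For an entry $x$, let $\pi$ be the probability, when $x$ is sent, that $\imath(x;Y)>\gamma$ and some other entry $x'$ has $\imath(x';Y)\ge\imath(x;Y)$. We bound $E\pi$.

*Other blocks.* For typical $y$, summing over unit intervals gives $\Pr(\imath(X;y)\ge t)\le2\beta e^{-t}$. Given $x$, the variance of $\imath(x;Y)$ is $\sum_ln_lV(p_l,q_l)+O(\sqrt n)\ge cn$. So (2) gives

$$E\big[e^{-\imath(x;Y)}1\{\imath(x;Y)>\gamma\}\big]\le Ke^{-\gamma}/\sqrt n .$$

By the union bound, other blocks contribute at most $KM\beta e^{-\gamma}/\sqrt n+Ke^{-c\sqrt n}$.

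*The same block.* Two distinct entries either come from different words $X^\pm$, or use different shifts in some segment. So there is a segment $l$ in which their Hamming distance has mean $2n_lp_l(1-p_l)$ when $(X^+,X^-)\sim\Pi\times\Pi$. Changing one bit changes this distance by at most $2$.

By the bounded differences inequality and (4), the distance is at least $c\sqrt n$, except with probability $Kn^3e^{-c\sqrt n}$. At that distance, the Bhattacharyya bound on the pairwise error is $e^{-c\sqrt n}$. Since $H\le2n^3$, the total contribution is at most $Ke^{-c\sqrt n}$.

*Deletion.* The whole list, the channel and $\imath$ are invariant under the shifts. So $\pi$ takes at most two values $\pi^+,\pi^-$ in each block. Choose a realization in which the average of $\pi^++\pi^-$ over blocks is at most $2E\pi$, and keep the better half of the blocks. Every remaining word has $\pi\le4E\pi$. Decode by maximizing $\imath$. ∎

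**Lemma 5.** (a) Always $\beta\le K$.

(b) Let $\mathcal R\subseteq\mathcal P$ be non-rigid, and let $q_0^*\in\mathcal P$. There are $q_1^*,q_2^*\in\mathcal R$ and a law of $w$ such that, with three segments and $p_l=q_l=\lfloor n_lq_l^*\rfloor/n_l$,

$$w_0=0,\qquad|\lambda(q_1^*)w_1+\lambda(q_2^*)w_2|\le K,\qquad\beta\le K/\sqrt N.$$

*Proof.* Fix a typical $y$. Under $\Pi(\cdot|y)$ the bits are independent. For $b\in\mathcal Y_c$, let $N_{l,b}$ count the ones at those positions of segment $l$ where $y$ equals $b$. This variable is binomial, with at least $cn_l$ trials and parameter bounded away from $0$ and $1$. Its atoms are therefore at most $K/\sqrt{n_l}$.

So prescribed segment weights have posterior probability at most $K/\prod_l\sqrt{n_l}$. By (4),

$$E[e^{\imath(X;y)}\mid w]\le K.\tag{5}$$

This proves (a). For (b) there are two cases.

*Case 1: $\ell_q(b)\ne\ell_q(b')$ for some $q\in\mathcal R$ and $b,b'\in\mathcal Y_c$.* Take $q_1^*=q_2^*=q$ and $w=0$. Condition on all bits except those counted by $N_{0,b},N_{2,b},N_{1,b},N_{1,b'}$. The segment weights determine $N_{0,b}$, $N_{2,b}$ and $N_{1,b}+N_{1,b'}$. Then $\imath$ is affine in $N_{1,b}$, with slope bounded away from zero.

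Hence only $O(1)$ quadruples put $\imath$ in a given unit interval. Each has posterior probability at most $K/(N\sqrt{n_0n_2})$. Now (4) gives $\beta\le K/\sqrt N$.

*Case 2: $\ell_q$ is constant on $\mathcal Y_c$ for every $q\in\mathcal R$.* There are $q_1^*,q_2^*\in\mathcal R$ and a real $\varrho$ with

$$\lambda(q_1^*)+\varrho\lambda(q_2^*)=0,\qquad\ell_{q_1^*}+\varrho\,\ell_{q_2^*}\ne0 .$$

Indeed, if some $q\in\mathcal R$ has $\lambda(q)=0\ne\ell_q$, take $q_1^*=q$ and $\varrho=0$. Otherwise, non-rigidity gives two points with $\lambda\neq0$ and different ratios $\ell_q/\lambda(q)$.

Let $w_1$ be uniform on the integers in $[-\sqrt N,\sqrt N]$. Let $w_2$ be $\varrho w_1$ rounded toward zero, and let $w_0=0$.

On its support, $\imath_q(x;y)-\ell_qx$ depends only on $y$ for $q\in\mathcal R$. Replacing $q_l$ by $q_l^*$ changes each term of $\imath$ by $O(1/n_l)$. So, whenever it is finite, the contribution of segments 1 and 2 to $\imath(X;y)$ is

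$$\text{(a function of }y)+(\ell_{q_1^*}+\varrho\,\ell_{q_2^*})\,w_1+O(1).$$

Condition on segment 0 of $X$, which is independent of the rest. A unit interval for $\imath$ then allows $O(1)$ values of $w_1$, each of probability at most $K/\sqrt N$. The proof of (5) applies to each segment separately. Applying it first to segments 1 and 2, and then to segment 0, gives $\beta\le K/\sqrt N$. ∎

**Proof of the lower bounds in Theorem 1.** Fix $q_0^*\in\mathcal P_\varepsilon$, and always take $p_l=q_l=\lfloor n_lq_l^*\rfloor/n_l$.

- For $\kappa=0$, use one segment and $w=0$. This case does not need (Q), so it also proves the lower bound in (a).
- For $\kappa=\frac14$, use Lemma 5(b) with $\mathcal R=\mathcal P$ and $N=\lfloor\sqrt n\rfloor$.
- For $\kappa=\frac12$, use Lemma 5(b) with $\mathcal R=\mathcal P_\varepsilon$ and $N=\lfloor n/3\rfloor$.

In each case $\beta\le Kn^{-\kappa}$. For every word $x$ in the support of $X$, the mean of $\imath(x;Y)$ is

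$$\sum_l\big(n_lC(q_l)+w_l\lambda(q_l)\big)=nC+O(1).$$

Its variance is $v=\sum_ln_lV(q_l^*)+O(\sqrt n)$, so $z\sqrt v=z\sqrt{nV_\varepsilon}+O(1)$.

Put $\gamma=nC+z\sqrt{nV_\varepsilon}-t$, with $t$ a positive constant. Let $m$ be the largest multiple of $H$ with $m^d\le n^\kappa e^\gamma$, and take $M=m^d$. By Lemma 4 and (2), every word has error probability at most $\varepsilon-(ct-K)/\sqrt n$. This is at most $\varepsilon$ for large $t$.

Assign the words to the $m^d$ cubes of side $1/m$. Let $A_i$ be the union of the cubes whose word has a one in coordinate $i$. In segment $l$ the query size is exactly $q_l$, so the channel is the one we analyzed. The decoder outputs the center of the decoded cube. Thus $L_n\ge d\log m=\gamma+\kappa\log n-o(1)$. ∎

## 5. A framework for the converses

We condition on the target, so that the responses are independent, and use auxiliary output measures as in the meta-converse [5].

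Fix a procedure and put $L=-d\log\delta$. Let $G$ be a set of targets with $|G|\ge c$ on which $P_s(\mathcal D_s)\ge\eta\ge1/n$. Let $S$ be uniform on $G$, and put

$$p_i=\Pr(S\in A_i),\qquad\Lambda=\sqrt{n\log(8/\eta)}.$$

Each $y$ belongs to $\mathcal D_s$ for a set of targets of volume at most $(2\delta)^d$. Hence every measure $\nu$ on $\mathcal Y^n$ satisfies

$$E\,\nu(\mathcal D_S)\le Ke^{-L}\nu(\mathcal Y^n).\tag{6}$$

**Good and bad queries.** Call $i$ *good* if $I(p_i,q_i)\ge C/2$, and *bad* otherwise. Let $n_{\rm bad}$ be the number of bad indices.

For good $i$ we have $h(p_i)\ge C/2$, $q_i\ge|G|p_i$ and $1-q_i\ge|G|(1-p_i)$. So $(p_i,q_i)$ lies in a fixed compact subset of $(0,1)^2$ on which $I>0$. Therefore $V(p_i,q_i)\ge c$, and the two rows of $W_{q_i}$ differ by at least $c$ at some letter $b$. For a function $\varphi$ on $\{0,1\}$, define

$$\widehat\varphi(y)=\varphi(0)+\big(\varphi(1)-\varphi(0)\big)\frac{1\{y=b\}-W_{q_i}(b|0)}{W_{q_i}(b|1)-W_{q_i}(b|0)}.$$

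Then $E[\widehat\varphi(Y_i)\mid x]=\varphi(x)$ and $\|\widehat\varphi\|_\infty\le K\|\varphi\|_\infty$.

For good $i$, put $Q_i=Q_{p_i,q_i}$ and $j_i=\imath_{p_i,q_i}$, with $j_i=0$ off the support. For bad $i$, put

$$Q_i=(1-c_0)Q_{p_i,q_i}+\frac{c_0}{|\mathcal Y|},\qquad j_i(x,y)=\log\frac{\max\{W_{q_i}(y|x),c_0\}}{Q_i(y)}.$$

For bad $i$ and input $\mathrm{Bern}(p_i)$, the mean of $j_i$ is at most $C/2-\log(1-c_0)+|\mathcal Y|c_0$. Fix $c_0>0$ so that this is at most $3C/4$.

All the $j_i$ are uniformly bounded. With $Q=\prod_iQ_i$ and $J_s(y)=\sum_ij_i(x_i(s),y_i)$, we have

$$Q(y)\ge P_s(y)\,e^{-J_s(y)}.\tag{7}$$

Let $\mu_i(x)$ and $v_i(x)$ be the mean and variance of $j_i(x,Y_i)$ given input $x$. Put

$$\mu(s)=\sum_i\mu_i(x_i(s)),\quad v(s)=\sum_iv_i(x_i(s)),\quad\bar\mu=E\mu(S),\quad\bar v=Ev(S).$$

A good index contributes $I(p_i,q_i)$ to $\bar\mu$ and $V(p_i,q_i)$ to $\bar v$. A bad index contributes at most $3C/4$ to $\bar\mu$.

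**Lemma 6.** (a) $L\le\bar\mu+K\Lambda$.

(b) Suppose $n_{\rm bad}\le n^{2/3}$, so that $cn\le\bar v\le Kn$. For each constant $K_1$ there are a constant $A$ and a measure $\nu_0\ge Q$ of mass at most $3$ such that

$$\nu_0(\mathcal D_s)\ge e^{-\mu(s)+K_1\Lambda}\qquad\text{whenever }s\in G\text{ and }|v(s)-\bar v|>A\sqrt{n\Lambda}.$$

We call these targets *far*, and the other targets in $G$ *near*.

*Proof.* Let $T=\sum_{i\text{ good}}\widehat{v_i}(Y_i)$. By Hoeffding's inequality, the following hold together with $P_s$-probability at least $\eta/2\ge e^{-\Lambda}$:

$$Y\in\mathcal D_s,\qquad J_s\le\mu(s)+K\Lambda,\qquad|T-E_sT|\le K\Lambda.\tag{8}$$

By (7), this event has $Q$-measure at least $e^{-\mu(s)-K\Lambda}$. Part (a) follows from (6) and Jensen's inequality.

For (b), let $\mathcal E=\{|T-E_QT|\ge\frac A2\sqrt{n\Lambda}\}$. Hoeffding's inequality gives $Q(\mathcal E)\le2e^{-c_1A^2\Lambda}$ for a constant $c_1>0$. Hence $\nu_0=(1+e^{c_1A^2\Lambda}1_{\mathcal E})\,Q$ has mass at most $3$.

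We have $E_sT-E_QT=v(s)-\bar v+O(n_{\rm bad})$. Both $n_{\rm bad}$ and $\Lambda$ are $o(\sqrt{n\Lambda})$, so for far $s$ the event (8) lies in $\mathcal E$. Thus $\nu_0(\mathcal D_s)\ge e^{-\mu(s)+(c_1A^2-K)\Lambda}$. Take $A$ large. ∎

## 6. The converse in Theorem 1

Take $G=\{s:e(s)\le\varepsilon\}$ and $\eta=1-\varepsilon$. Then $|G|=1$, $p_i=q_i$ and $\Lambda=O(\sqrt n)$. By Lemma 6(a) we may assume $\bar\mu\ge nC-n^{3/5}$. This implies $n_{\rm bad}\le n^{2/3}$.

Fix $\theta\in\mathbb R$. For good $i$, define

$$\chi_i=\min_{f:\mathcal Y\to\mathbb R}\ \max_{(x,y):\,W_{q_i}(y|x)>0}\big|\imath_{q_i}(x;y)-f(y)-\theta D_{q_i}(x)\big|.$$

This measures how far query $i$ is from being rigid with parameter $\theta$.

**Proposition 7.**

$$L\le\bar\mu+z\sqrt{\bar v}+\log\min\Big\{\sqrt n,\ 1+n_{\rm bad}+\Big(\sum_{i\text{ good}}\chi_i^2\Big)^{1/2}\Big\}+K.$$

Steps 3 and 4 below extend the converse technique for singular channels [7, 15] to channels that vary with $i$ and are only approximately rigid.

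*Proof.* Put

$$\Gamma_i(x)=\mu_i(x)+z\,\frac{v_i(x)+\bar v/n}{2\sqrt{\bar v}},\qquad\Gamma(s)=\sum_i\Gamma_i(x_i(s)).$$

Then $\bar\Gamma:=E\,\Gamma(S)=\bar\mu+z\sqrt{\bar v}$. Let $u(s)=\Gamma(s)-\bar\Gamma$.

**Step 1: reduction to a pointwise bound.** Suppose that $B\ge1$ and that a measure $\nu_1$ of mass at most $K$ satisfies

$$\nu_1(\mathcal D_s)\ge\frac cB\,e^{-\Gamma(s)-|u(s)|/2}\qquad\text{for all near }s.\tag{9}$$

Since $|\Gamma(s)-\mu(s)|\le K\sqrt n$, Lemma 6(b) with $K_1$ large gives the same bound for $\nu_0$ at far targets.

For all real $u$ we have $e^{-u-|u|/2}\ge e^{-3/2}(1-u)$. Since $Eu(S)=0$, it follows that

$$E(\nu_0+\nu_1)(\mathcal D_S)\ge ce^{-\bar\Gamma}/B.$$

By (6), $L\le\bar\Gamma+\log B+K$. It remains to prove (9) for the two values of $B$.

**Step 2: $B=\sqrt n$.** For near $s$, we have $v(s)\ge cn$ and

$$\frac{v(s)+\bar v}{2\sqrt{\bar v}}-\sqrt{v(s)}=O\big((v(s)-\bar v)^2n^{-3/2}\big)=O(1).$$

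So $\Gamma(s)=\mu(s)+z\sqrt{v(s)}+O(1)$. Put $\xi=J_s-\Gamma(s)$. For each fixed $t\ge0$ and large $n$, (2) gives

$$P_s(\xi\le t)\ge\varepsilon+(ct-K)/\sqrt n,\tag{10}$$

with $c$ and $K$ independent of $t$. For large $t$, the event $\mathcal D_s\cap\{\xi\le t\}$ therefore has probability at least $n^{-1/2}$. By (7), the bound (9) holds with $\nu_1=Q$ and $B=\sqrt n$.

From now on we may assume $\sum\chi_i^2\le c_2n$ for a small constant $c_2$, since otherwise Step 2 already proves the proposition.

**Step 3: a concentrated output measure.** We choose bounded functions $f_i$ and write

$$j_i(x,y)=f_i(y)+\theta\,\Gamma_i(x)+\rho_i(x,y).$$

For bad $i$, take $f_i=0$. For good $i$, let $f$ attain $\chi_i$, let $\varphi(x)=E[j_i-f-\theta\Gamma_i\mid x]$, and take $f_i=f+\widehat\varphi$. Then $\rho_i$ has mean zero under each input. Since $\Gamma_i=D_{q_i}+O(n^{-1/2})$, we also have $|\rho_i|\le K(\chi_i+n^{-1/2})$ on the support.

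For a set $\mathcal I$ of indices, put $R_{\mathcal I}=\sum_{i\in\mathcal I}\rho_i(x_i(s),Y_i)$. Let $R$ be the full sum. Choose

$$B=K\Big(1+n_{\rm bad}+\Big(\sum\chi_i^2\Big)^{1/2}\Big),$$

with $K$ so large that $B\ge2+2|1-\theta|$ and $E_s|R_{\mathcal I}|\le B$ for all $s$ and $\mathcal I$.

Let $Z(y)=\sum_if_i(y_i)$. For good $i$,

$$\operatorname{Var}_{Q_i}f_i\ge E\operatorname{Var}(j_i-\rho_i\mid X_i)\ge\tfrac12V(q_i)-K(\chi_i^2+1/n).$$

So $\operatorname{Var}_QZ\ge cn$ if $c_2$ is small. Define

$$\nu_1(y)=Q(y)\,\frac{\sqrt n}B\exp\Big(-\frac{|Z(y)-(1-\theta)\bar\Gamma|}B\Big).$$

By (2), $Z$ lies in any interval of length $B$ with $Q$-probability at most $KB/\sqrt n$. Hence $\nu_1$ has mass at most $K$.

**Step 4: proof of (9).** Fix a near target $s$, and let $\mathcal F=\{\xi+2|R|/B\le t\}$. Split the indices into sets $\mathcal I_1,\mathcal I_2$, each carrying at least a third of the variance $v(s)$. Then

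$$\{\xi\le t\}\setminus\mathcal F\subseteq\bigcup_{k=1,2}\big\{t-4|R_{\mathcal I_k}|/B<\xi\le t\big\}.$$

Condition on the responses in $\mathcal I_k$, and apply (2) to the other responses. The $k$th event has probability at most

$$K\big(1+4E_s|R_{\mathcal I_k}|/B\big)/\sqrt n\le K/\sqrt n,$$

uniformly in $t$. By (10), a large constant $t$ gives $P_s(\mathcal D_s\cap\mathcal F)\ge n^{-1/2}$.

The identity $J_s=Z+\theta\Gamma(s)+R$ gives

$$Z-(1-\theta)\bar\Gamma=\xi+(1-\theta)u(s)-R.$$

On $\mathcal F$ we have $\xi\le t$ and $|R|/B\le(t-\xi)/2$. So on $\mathcal F$,

$$J_s+\frac{|Z-(1-\theta)\bar\Gamma|}B\le\Gamma(s)+\xi+\frac{|\xi|}2+\frac{|u(s)|}2+\frac{t-\xi}2\le\Gamma(s)+\frac{|u(s)|}2+\frac{3t}2 .$$

Summing $\nu_1$ over $\mathcal D_s\cap\mathcal F$ and using (7) proves (9). ∎

**Proof of the upper bound in (a).** Since $\bar\mu\ge nC-n^{3/5}$, all but $o(n)$ of the $q_i$ lie in any fixed neighborhood of $\mathcal P$. By continuity of $V$, we get $z\sqrt{\bar v}\le z\sqrt{nV_\varepsilon}+o(\sqrt n)$. Also $\bar\mu\le nC$. Apply Proposition 7. ∎

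**Proof of the upper bound in (b).** Let $q_i^\circ$ be a point of $\mathcal P$ nearest to $q_i$. Put

$$\Delta_i=|q_i-q_i^\circ|,\qquad\sigma^2=\sum_i\Delta_i^2,\qquad n'=\#\{i:q_i^\circ\notin\mathcal P_\varepsilon\}.$$

Bad indices have $\Delta_i\ge c$, so $n_{\rm bad}\le K\sigma^2$. By (Q), $\bar\mu\le nC-c\sigma^2$. By (H),

$$\Big|\bar v-\sum_iV(q_i^\circ)\Big|\le K\sum_i\Delta_i\le K\sigma\sqrt n.$$

Since $\mathcal P$ is finite, these estimates give

$$\bar\mu+z\sqrt{\bar v}\le nC+z\sqrt{nV_\varepsilon}-c\sigma^2+K\sigma-cn'/\sqrt n.\tag{11}$$

With Proposition 7, this gives the upper bound with $\frac12\log n$ in every case.

If $\ell_q\equiv\theta\lambda(q)$, then $\imath_q(x;y)-\theta D_q(x)$ depends only on $y$ on the support. Hence $\chi_i\le K\Delta_i$ whenever $q_i^\circ$ has this property.

Suppose $\mathcal P$ is rigid, and use its $\theta$. Then $\sum\chi_i^2\le K\sigma^2$. The logarithm in Proposition 7 is at most $\log(1+\sigma^2)+K$, which the term $-c\sigma^2$ in (11) absorbs. This gives $\kappa=0$.

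Suppose only $\mathcal P_\varepsilon$ is rigid, and use its $\theta$. Then $\sum\chi_i^2\le K(\sigma^2+n')$. The additional contribution is at most

$$\log(1+\sqrt{n'})-cn'/\sqrt n\le\tfrac14\log n+K.$$

This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

If a randomized procedure has error at most $\varepsilon$ under the uniform prior, so does the procedure for some fixed value of the seed. It therefore suffices to prove achievability for randomized procedures, and the converse for deterministic procedures with a uniform target.

The pairs $(p,q)$ allowed in the definition of $C_\varepsilon$ include a neighborhood of each point $(q,q)$ with $0<q<1$. So if $\lambda(q)\neq0$ at some $q\in\mathcal P$, then $C_\varepsilon>C$.

**Preliminaries for (b).** Since $\partial_rF=\varepsilon\,\partial_qI\ne0$ at the maximizer, $r_*$ is an endpoint of $[0,1]$, and the sign of this derivative gives $a>0$. At the maximizer, $\partial_\alpha F=a/(1-\varepsilon)$.

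Put $\omega=|p-p_*|+|r-r_*|$. The hypotheses and compactness give $F(\varepsilon,p,r)\le C_\varepsilon-c\omega^2$. Near $(\varepsilon,p_*,r_*)$, Taylor's theorem gives

$$F(\alpha,p,r)-F(\varepsilon,p,r)=\frac{a(\alpha-\varepsilon)}{1-\varepsilon}+O\big(|\alpha-\varepsilon|\,\omega+(\alpha-\varepsilon)^2\big).$$

Using continuity away from this point, we obtain, for all $p,r$ and all $\alpha\le(1+\varepsilon)/2$,

$$F(\alpha,p,r)\le C_\varepsilon+\frac{a(\alpha-\varepsilon)}{1-\varepsilon}-c\omega^2+K(\alpha-\varepsilon)^2.\tag{12}$$

For $cn\le v\le Kn$, put

$$t(v)=\sqrt{\log\frac{n^2a^2}{2\pi v}},\qquad\Psi(v)=t(v)\sqrt v+na\,\Phi(-t(v)).$$

Differentiation shows that $t(v)$ minimizes $t\sqrt v+na\,\Phi(-t)$ over $t\ge0$. On $[-\log n,0]$ this function is at least $cn$. Therefore

$$t\sqrt v+na\,\Phi(-t)\ge\Psi(v)\qquad(t\ge-\log n).\tag{13}$$

Also $\Psi'(v)=t(v)/(2\sqrt v)$ and $\Psi''(v)=O(n^{-3/2}\sqrt{\log n})$. Part (b) asserts that $L_n^{\rm av}=nC_\varepsilon-\Psi(nV_*)+O(\log n)$.

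**Achievability.** Given $\alpha,p,r$ and $\gamma\ge cn$, partition the cube into $m^d$ equal cubes, where $m=\lfloor(e^\gamma/n)^{1/d}\rfloor$. Round $p$ to a multiple of $1/n$. Round $\alpha$ down so that $M=(1-\alpha)m^d$ is a multiple of $2n$; this changes $\alpha$ by an exponentially small amount.

Apply Lemmas 4 and 5(a) with one segment, $w=0$ and $q=(1-\alpha)p+\alpha r$. Assign the $M$ words to distinct cubes uniformly at random. Include a fraction $r$ of each unassigned cube in every query. Abandoning some targets in this way follows [12, 13].

Every query has size $q$. Every target has error probability at most $\alpha+(1-\alpha)\eta'$, where $\eta'=\Pr(\imath\le\gamma)+1/n$. Here $\imath$ has mean $nF(\alpha,p,r)$ and variance $nV(p,q)$.

For (a), fix $\alpha<\varepsilon$, a pair $(p,r)$ attaining $C_\alpha$, and $\gamma/n\in(0,C_\alpha)$. Then $\eta'\to0$. Letting $\gamma/n\uparrow C_\alpha$ and $\alpha\uparrow\varepsilon$ gives the lower bound.

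For (b), take $(p,r)=(p_*,r_*)$ and

$$\eta_n=\Phi(-t_n)+1/n=O(n^{-1/2}),\qquad\alpha=\frac{\varepsilon-\eta_n}{1-\eta_n}.$$

The mean of $\imath$ is then $nC_\varepsilon-na\eta_n+O(1)$, and its variance is $nV_*+O(\sqrt n)$. By (3), the choice $\gamma=nC_\varepsilon-\Psi(nV_*)-K\log n$ gives $\eta'\le\eta_n$. The total error is at most $\varepsilon$, and $d\log m=\gamma-O(\log n)$.

**Converse.** Apply Section 5 with $G=\{s:e(s)\le1-2/n\}$ and $\eta=2/n$. Put $\alpha=1-|G|$ and $\bar e=Ee(S)$. The error constraint gives $\alpha(1-2/n)+(1-\alpha)\bar e\le\varepsilon$. Hence

$$\alpha\le\varepsilon+2/n,\qquad\varepsilon-\alpha\ge(1-\varepsilon)\bar e-4/n.\tag{14}$$

Each query size has the form $q_i=(1-\alpha)p_i+\alpha r_i$ with $r_i\in[0,1]$. Thus $\bar\mu\le nC_\alpha-n_{\rm bad}C/4$. Lemma 6(a) and the continuity and monotonicity of $C_\alpha$ now prove (a).

For (b), Lemma 6(a) lets us assume $\bar\mu\ge nC_\varepsilon-K\sqrt{n\log n}$. By (12) and monotonicity, $C_\alpha\le C_\varepsilon-c(\varepsilon-\alpha)$ if $\alpha\le\varepsilon$, and $C_\alpha\le C_\varepsilon+K/n$ otherwise. It follows that

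$$n|\alpha-\varepsilon|+n_{\rm bad}\le K\sqrt{n\log n}.$$

Put $\omega_i=|p_i-p_*|+|r_i-r_*|$ and $\sigma^2=\sum_i\omega_i^2$. A bad index has $\omega_i\ge c$. Its contribution to $\bar\mu$ is at most $3C/4$, which is below the right side of (12) once $c$ is small. So (12), (14) and (H) give

$$\bar\mu\le nC_\varepsilon-na\bar e-c\sigma^2+K\log n,\qquad|\bar v-nV_*|\le K\sqrt n\,\big(\sigma+\sqrt{\log n}\big).\tag{15}$$

For a near target $s$, define $t_s$ by $\Phi(-t_s)=e(s)+1/n$. Then $|t_s|\le\sqrt{2\log n}$. By (3),

$$P_s\big(\mathcal D_s\cap\{J_s\le\mu(s)-t_s\sqrt{v(s)}+K\log n\}\big)\ge1/n.$$

By (7) and (13),

$$-\log Q(\mathcal D_s)\le\mu(s)-\Psi(v(s))+na\,e(s)+K\log n.$$

Since $(v(s)-\bar v)^2\le Kn^{3/2}\sqrt{\log n}$, linearizing $\Psi$ at $\bar v$ costs $O(\log n)$. As $\nu_0\ge Q$,

$$-\log\nu_0(\mathcal D_s)\le\mu(s)-\Psi(\bar v)-\Psi'(\bar v)\big(v(s)-\bar v\big)+na\,e(s)+K\log n.$$

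The two terms involving $\Psi$ are $O(\Lambda)$ for every $s$. So this inequality also holds for far targets, by Lemma 6(b) with $K_1$ large.

Average over $S$, and use (6), Jensen's inequality and (15):

$$\begin{aligned}L&\le\bar\mu-\Psi(\bar v)+na\bar e+K\log n\\&\le nC_\varepsilon-\Psi(nV_*)-c\sigma^2+K\sigma\sqrt{\log n}+K\log n\\&\le nC_\varepsilon-\Psi(nV_*)+K\log n.\qquad∎\end{aligned}$$

## 8. Examples

**Proof of Corollary 3.** Write $t=\tau q$. For each family we show that the maximizers are nondegenerate, which gives (Q), and that $\lambda\neq0$ at them, which gives $V_\varepsilon<U_\varepsilon$.

*Erasure channel.* Here $C(q)=(1-\tau q)h(q)$ and $(\log C)''<0$. So the maximizer is unique and nondegenerate. At it, $\lambda=\tau h(q)>0$. Since $\ell_q=0$, we have $\kappa=0$.

*Z channel.* Put $\psi=\log(1/q-1+t)$, so that $\psi>\log t$ and $\psi'<0$. Differentiation gives

$$C'=(1-2t)\psi+2t\log t,\qquad C''=2\tau(1-\psi+\log t)+(1-2t)\psi'.$$

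At a critical point, $\psi=2t(\psi-\log t)>0$ and $(1-2t)\psi=-2t\log t>0$. Hence $t<\frac12$ and $\psi-\log t=-\log t/(1-2t)>1$. So $C''<0$ at every critical point, and the maximizer is unique and nondegenerate.

At the maximizer, $\lambda=(1-t)\psi+t\log t=\psi/2>0$. Since $\mathcal Y_c$ has one element, $\mathcal P$ is rigid and $\kappa=0$.

*Symmetric channel.* Put $u=q+t-2qt$, so that $C(q)=h(u)-h(t)$. Mutual information is unchanged by $p\mapsto1-p$ and increases with $|1-2t|$. So for $\frac12<q<1$ we have $C(q)\le C(1-q)$, with equality exactly when $\tau=1$. The point $\frac12$ is not a maximizer, since $C'(\frac12)<0$ if $\tau<1$ and $C(\frac12)=0$ if $\tau=1$.

It remains to consider a critical point $q<\frac12$. There $t<u<\frac12$, $u'=1+\tau-4t$, and

$$C''=-\frac{u'^2}{u(1-u)}+\frac{\tau^2}{t(1-t)}-4\tau h'(u).$$

So it suffices to show $u'^2\,t(1-t)\ge\tau^2u(1-u)$.

- If $t\le\frac18$, this follows from $u'^2\ge\tau(1+\tau)$, $\tau u\le(1+\tau)t$ and $1-u\le1-t$.
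- If $t>\frac18$, use $u'h'(u)=\tau h'(t)$. The inequality becomes $k(t)\ge k(u)$, where $k(x)=x(1-x)h'(x)^2$. It holds because $k'=h'\cdot((1-2x)h'-2)<0$ on $[\frac18,\frac12)$.

Thus there is exactly one maximizer in $(0,\frac12)$, and it is nondegenerate. At every maximizer, $\lambda=(1-2t)h'(u)\ne0$ and $\ell_q$ takes two values. Hence $\kappa=\frac12$.

*The claim about Theorem 2.* For the erasure and Z channels, $\partial_qI<0$, so $r_*=0$. For the symmetric channel with $\tau<1$, a pair $(p,r)$ with $F>0$ and crossover probability above $\frac12$ is strictly improved by $(1-p,1-r)$. Below $\frac12$ we have $\partial_qI<0$, so again $r_*=0$.

In all three cases, $F(\varepsilon,p,0)$ is the function $C(p)$ with parameter $(1-\varepsilon)\tau$. We have shown that its maximizer is unique and nondegenerate. ∎

**A family with $\kappa=\frac14$.** Erase input $0$ with probability $t(q)$ and input $1$ with probability $\varrho\,t(q)$, where $\varrho<1$ is close to $1$. Then

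$$C(q)=h(q)-t(q)\,k(q),\qquad k(q)=(1-q+\varrho q)\,h\Big(\frac{\varrho q}{1-q+\varrho q}\Big),$$

and $k\to h$ uniformly as $\varrho\to1$.

Choose a smooth function $t:[0,1]\to(0,1)$ that lies above $(h-0.3)/k$ and touches it only at $\frac14$ and $\frac23$, with quadratic contact. Then $C=0.3$, $\mathcal P=\{\frac14,\frac23\}$, and (Q) holds. As $\varrho\to1$, at these two points

$$\lambda(q)\to\frac{0.3}{h(q)}\log\frac{1-q}q,\qquad V(q)\to\frac{0.3}{h(q)}\Big(1-\frac{0.3}{h(q)}\Big)\big(q\log^2q+(1-q)\log^2(1-q)\big).$$

The two limits of $\lambda$ have opposite signs, while $\ell_q=\log\varrho\ne0$ at both points. So each singleton is rigid and $\mathcal P$ is not.

The two limits of $V$ are approximately $0.135$ and $0.128$, so $\mathcal P_\varepsilon$ is a singleton for $\varepsilon\neq\frac12$. Therefore $\kappa=\frac14$ for every $\varepsilon\ne\frac12$, and $\kappa=\frac12$ for $\varepsilon=\frac12$.
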